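# Two–Body Decays of $B_s$ Mesons into Anticharm Spin Partners

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compare two–body decays in which the $\bar c$ quark ends up in a pseudoscalar meson with those in which it ends up in a vector meson of helicity zero. Neither factorization nor a model wavefunction is assumed. The nonfactorizable corrections, including their strong phases, are shown to be equal through first order in $m_c/m_b$, $\Lambda/m_c$ and $\alpha_s$. This gives thirteen relations among 26 decay channels of the $B_s$ and fixes the $CP$ parameters of $B_s\to D_s^*K$ from those of $B_s\to D_sK$.

## 1. Introduction.

Two–body decays of the $B_s$ are used to normalize its production rate and to measure the angle $\gamma$. Bijnens and Hoogeveen [1] surveyed them in the Bauer–Stech–Wirbel model [2], which combines factorization with oscillator wavefunctions. For part of their list the model has since been replaced by QCD. If a light meson is emitted, factorization holds in the heavy quark limit [3,4] and the corrections are known to two loops [5,6]. For the colour suppressed $b\to c$ modes, Mantry, Pirjol and Stewart showed that the $D^0$ and $D^{*0}$ amplitudes are equal at leading power [7].

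Much less is known when the emitted meson contains the $\bar c$ quark. There are 26 such channels in ref. [1], including the largest one, and they make up more than a third of the total rate found there. They factorize if the charm quark is treated as light [3], but the first correction is of order $m_c/m_b$ and is nonperturbative. Heavy quark symmetry alone leaves the four decays $B\to D^{(*)}D_s^{(*)}$ unrelated [8]. In practice one either assumes factorization [9,10] or fits flavour amplitudes for each spin combination separately [11].

In this paper we show that the whole first order correction is independent of the spin of the anticharm meson. This holds for soft gluon exchange, spectator scattering and weak annihilation together. The equality at zeroth order in $m_c/m_b$ follows from ref. [3]. To our knowledge the extension to the next order is new. It determines ratios of amplitudes, while the absolute rates remain uncertain at first order.

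Section 2 contains the derivation. In section 3 we give the ratios of branching fractions, estimate their accuracy and compare with data. Section 4 treats the decay chains in which a $b\to u$ and a $b\to c$ amplitude interfere.

## 2. The helicity counting.

The decays are caused by
$$
{\cal H}={G_F\over\sqrt2}V_{q'b}V_{cq}^*\left\{C_1(\bar q'b)(\bar qc)+C_2(\bar qb)(\bar q'c)\right\},\tag{2.1}
$$
with $V-A$ currents, $q=d,s$ and $q'=u,c$. Graphs in which a gluon makes the $c\bar c$ pair are postponed to the end of the derivation.

The $\bar B$ is at rest. The anticharm meson $X$ is a pseudoscalar $P$ or its vector partner $V$. It moves along the positive 3–axis with rapidity $\eta$, and we put $z=e^{-\eta}\sim m_c/m_b$. The recoiling meson $M$ has helicity zero. If $M$ is charmed, $\eta_M$ is the magnitude of its rapidity. If $M$ is light and has energy $E$, we put $e^{\eta_M}=E/\Lambda$, where $\Lambda$ is the hadronic scale.

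The full amplitude defines a complex number $a_X$ through
$$
A(\bar B\to MX)={G_F\over\sqrt2}V_{q'b}V_{cq}^*\;a_X\,\langle X|J^\mu|0\rangle\langle M|J_\mu|\bar B\rangle .\tag{2.2}
$$
Let $\epsilon_c$ stand for the parameters that break charm spin symmetry, $\Lambda/m_c$ and $\alpha_s(m_c)$. We shall show that for $\Lambda\ll m_c\ll m_b$
$$
a_V-a_P=O(z^2,\;z\epsilon_c,\;\alpha_s\epsilon_c),\tag{2.3}
$$
although $a_P$ and $a_V$ each receive corrections of order $z$ and $\alpha_s$. All orders of magnitude are meant up to logarithms.

The derivation is a power counting in which the long distance matrix elements are left arbitrary. It rests on the usual premise of the heavy quark and soft–collinear expansions [3,4,12]. An amplitude is a sum over momentum regions, each of which scales as a power of the large ratios, and endpoint divergences supply only logarithms. The use of dimension and boost invariance to find these powers is taken from Beneke and Feldmann [12]. We add to it the conservation of spin along the decay axis and of chirality.

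We begin with $\epsilon_c=0$. The heavy quarks are then static sources, and
$$
|P\rangle={|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle\over\sqrt2},\qquad
|V\rangle={|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle\over\sqrt2},\tag{2.4}
$$
where the first arrow refers to the heavy quark and the second to the light cloud. Let $A_h$ be the amplitude to make the $\bar c$ with helicity $h=\pm\frac12$ and the cloud with helicity $-h$. Then $A_{V,P}=(A_{1/2}\pm A_{-1/2})/\sqrt2$, and we have to show that $A_{-1/2}$ is suppressed by two powers of $z$.

After the scale $m_b$ is integrated out, (2.1) becomes a sum of products of heavy quark fields with operators $O$ made of light fields. The vertex creates $N$ light quarks, with $N=2$ for $q'=u$ and $N=1$ for $q'=c$. If $O$ has dimension $d$, its coefficient is proportional to $m_b^{-\Delta}$, where $\Delta=d-\frac32N$.

The spinor of the left-handed charm field has size $e^{h\eta}$, and that of the right-handed field has size $e^{-h\eta}$. Only the former occurs in (2.1). Gluons conserve chirality, so the latter comes with a factor $m_c/m_b$. The $\bar c$ therefore contributes at most a factor $e^{h\eta}$. In the same way a recoiling $c$ quark with spin $h'$ along the 3–axis contributes at most $e^{h'\eta_M}$.

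To each component of a light field we assign, besides its dimension $d$, four numbers:

- $w$, its weight under boosts along the 3–axis, so that $k^\pm=k^0\pm k^3$ has $w=\pm1$;
- $J$, the spin along this axis that it adds to a state;
- $n$, which is one for a quark field and zero otherwise;
- $\chi$, which is $+1$ for a quark field that creates a particle of negative helicity and $-1$ for one that creates positive helicity.

A light quark mass is given $\chi=\pm2$, so that $\chi$ is conserved and every $O$ has $\chi=N$. With $\sigma=w+J$ we form the additive quantities
$$
t_\pm=d-n-\tfrac12\chi\pm\sigma .\tag{2.5}
$$
Table 2.1 shows that both are non-negative even integers for every building block.

Conservation of quark number makes $n(O)-N$ non-negative and even. Hence the same is true of
$$
\Delta+\sigma=t_+(O)+n(O)-N .\tag{2.6}
$$
For light $M$ the coefficient of $O$ may be a function of $k^-/m_b$, where $k^-$ belongs to a parton moving along $M$. This does not affect (2.6), since $k^-$ has $t_+=0$. For charmed $M$ the light partons have $k^-\ll m_b$. The operators are then local, and $\Delta-\sigma\geq0$ as well.

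Now let $\eta$ become large at fixed $\eta_M$. Lines of virtuality $\Lambda^2/z$ are integrated out, and
$$
O=\sum T\otimes O_X\,O_S .\tag{2.7}
$$
Here $O_X$ creates the cloud of $X$ from the vacuum, and $O_S$ takes care of the transition $\bar B\to M$. All quanta moving with $X$ come from the weak vertex. They leave the remaining hadronic matter while their transverse distance from the axis is still small. The expansion (2.7) is therefore local in the transverse plane. The kernel $T$ depends only on the $k^+$ of the fields in $O_X$ and the $k^-$ of those in $O_S$.

Expanding the static propagators produces powers of $v^-/v^+$ for the source moving with $X$, and of $v^+/v^-$ for the other sources. We include the former in $O_X$, where each has $t_-=2$, and the latter in $O_S$, where each has $t_+=2$.

No mass scale is left in $T$. It is thus homogeneous, of degree $-a$ in the $k^+$ and of degree $-b$ in the $k^-$. Dimensional analysis and boost invariance require
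$$
d=d_X+d_S-a-b,\qquad w=w_X+w_S-a+b .\tag{2.8}
$$
The matrix element of $O_X$ scales as $e^{w_X\eta}$, each $k^+$ scales as $e^\eta$, and $O_S$ does not depend on $\eta$. A term in (2.7) therefore behaves as $e^{x\eta}$, with
$$
2x=2(w_X-a)=(d+w)-(d_X-w_X)-(d_S+w_S).\tag{2.9}
$$
We insert (2.5) and use $J=J_X+J_S$ and $\chi_X+\chi_S=N$. This gives
$$
2x=\Delta+\sigma-2J_X-(n_X+n_S-N)-t_-(O_X)-t_+(O_S).\tag{2.10}
$$
The last three terms subtract non-negative even integers. Consequently
$$
x\leq-J_X+\tfrac12(\Delta+\sigma),\tag{2.11}
$$
and the allowed values of $x$ are spaced by integers. Since the static sources carry no spin, $J_X$ is the helicity of the cloud, $J_X=-h$.

The same steps apply when $\eta_M$ becomes large at fixed $\eta$. One has to reverse the signs of $w$ and $J$. A term now behaves as $e^{y\eta_M}$, with
$$
2y=\Delta-\sigma+2J_M-(n_M+n_S-N)-t_+(O_M)-t_-(O_S).\tag{2.12}
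$$
This time $O_S$ must annihilate the spectator antiquark and supply the quark of $X$, so $n_S\geq2$. For charmed $M$ we have $n_M\geq1=N$. For light $M$ we have $n_M\geq2=N$, unless $O_M$ is purely gluonic. In that case it contains at least two field strengths and has $J_M=0$, so that $t_+(O_M)\geq2$. In every case
$$
y\leq J_M-1+\tfrac12(\Delta-\sigma).\tag{2.13}
$$
For light $M$, $J_M=0$. For charmed $M$, $J_M=-h'$, and this term cancels against the spinor factor $e^{h'\eta_M}$.

Each momentum region contributes a definite monomial $e^{x\eta+y\eta_M}$, so (2.11) and (2.13) hold together. We multiply by the spinor factors and by $(\Lambda/m_b)^\Delta$. We then use $e^\eta\sim m_b/m_c$ and $e^{\eta_M}\lesssim m_b/\Lambda$, where the second bound is reached for light $M$. Apart from a common normalization, the contribution of any operator is bounded by
$$
A_h\;\lesssim\;\left({\Lambda\over m_c}\right)^{(\Delta+\sigma)/2}e^{2h\eta}\,e^{-\eta_M}.\tag{2.14}
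$$

By (2.6) the first factor is never large, and at $\epsilon_c=0$ only $\Delta+\sigma=0$ survives. The factorized amplitude in (2.2) reaches the bound for $h=\frac12$. Its decay constant part grows as $e^\eta$, and its form factor part falls as $e^{-\eta_M}$ for both charmed [13] and light [14] mesons. Relative to it, $A_{-1/2}$ is of order $z^2$. One power of $z$ is paid for the wrong helicity of the $\bar c$ and another for the wrong helicity of its cloud.

The bound also applies to the factorized amplitude itself, which is the large $N_c$ limit of the colour singlet matrix element. Thus
$$
a_V-a_P=O(z^2)\qquad\text{at }\epsilon_c=0,\tag{2.15}
$$
to all orders in the coupling at the scales that grow with $m_b$.

It remains to restore $\epsilon_c$. The new terms involve no partons moving along $M$, since these interact with the $\bar c$ only at the scale $m_b$. They leave (2.13) intact and bring no positive power of $m_b/\Lambda$.

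For their limit $z\to0$ we use the factorization formula of refs. [3,15]. When $m_b\to\infty$ at fixed $m_c$, it states that
$$
a_X=a^{(0)}+\alpha_s\int_0^1du\;{\cal T}(u)\,\phi_X(u)+\text{power corrections}.\tag{2.16}
$$
Here $a^{(0)}$ is $C_1+C_2/N_c$ or $C_2+C_1/N_c$, and $\phi_X$ is the normalized leading twist distribution amplitude. The kernel ${\cal T}$ includes spectator scattering and is the same for $P$ and $V$.

So $a_V-a_P$ vanishes at $z=\alpha_s=0$ for any $\epsilon_c$. By (2.15), every term without a factor $\epsilon_c$ is of order $z^2$. Together these two statements give (2.3).

The postponed penguin graphs carry a factor $\alpha_s$, so at first order they are needed only at $z=0$. There they are part of ${\cal T}$, and $\phi_V=\phi_P$ at $\epsilon_c=0$ [13]. Their contribution to $a_V-a_P$ is of order $\alpha_sz$ or $\alpha_s\epsilon_c$, which is within the error in (2.3). This completes the derivation.

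Two known results provide checks. For a charmed pseudoscalar $M$, the factorized amplitudes in the heavy quark limit obey
$$
{A_V\over A_P}={\sinh\eta+\sinh(\eta+\eta_M)\over\cosh\eta+\cosh(\eta+\eta_M)}={1-z^2e^{-\eta_M}\over1+z^2e^{-\eta_M}},\tag{2.17}
$$
which has no term linear in $z$.

For light $M$, the twist three part of spectator scattering [15] is proportional to $(\Lambda/m_b)\int du\,\phi_X(u)/u$, multiplied by a divergent endpoint integral. The light quark in $X$ has $u\sim\Lambda/m_c$. This is an example of a nonperturbative correction of order $z$, and it is indeed the same for $P$ and $V$.

## 3. Results

Let $R$ be the helicity zero rate for $\bar B_s\to MV$ divided by the rate for $\bar B_s\to MP$. From (2.2) and (2.3),
$$
R=\left({f_V\over f_P}\right)^2\kappa^2\,{p_V\over p_P}\,\Pi ,\tag{3.1}
$$
up to second order corrections. Here $p_X$ is the decay momentum. The factor $\kappa$ is the ratio of $\langle M|J_\mu|\bar B_s\rangle$ contracted with $m_V\epsilon^{*\mu}$ and with $p_P^\mu$. The factor $\Pi$ contains the factorizable penguin term. Both differ from one only at second order, but we keep them because they are known.

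For light $M$ the large energy form factor relations [14] give $\kappa\simeq1$, and there are no penguins. For charmed $M$ heavy quark symmetry gives
$$
\kappa={\left[m_X\,\xi\,\cosh(\eta_M/2)\,g_V(\eta+\eta_M/2)\right]_{X=V}\over\left[m_X\,\xi\,\cosh(\eta_M/2)\,g_P(\eta+\eta_M/2)\right]_{X=P}} .\tag{3.2}
$$
The pair $(g_V,g_P)$ is $(\sinh,\cosh)$ for pseudoscalar $M$ and $(\cosh,\sinh)$ for vector $M$. We take the Isgur–Wise function to be $\xi\propto\exp(-\cosh\eta_M)$. Changing its slope by 30% changes $\kappa$ by about 1%.

The penguin factor is
$$
\Pi=(1+r_\chi a_6)^{-2},\qquad r_\chi=\pm{2m_P^2\over(m_b\mp m_c)(m_c+m_q)},\tag{3.3}
$$
with the upper signs for pseudoscalar $M$. We use $a_6=-0.045$ relative to the rest of the amplitude, and running masses $m_b=4.18$, $m_c=0.92$ and $m_s=0.08$ GeV. This gives $\Pi=1.25$ for pseudoscalar $M$ and $\Pi=0.88$ for vector $M$.

The decay constant ratios are $f_{D^*}/f_D=1.078(36)$ and $f_{D_s^*}/f_{D_s}=1.087(20)$ [16]. The resulting thirteen ratios are listed in table 3.1. Where they can be compared with ref. [1], much of the numerical change comes from the decay constants. The gain is that the ratios no longer depend on the factorization assumption at first order.

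The expansion parameter is not very small. It lies between 0.35 and 0.40 for light $M$ and is about 0.45 for charmed $M$. In colour allowed channels without $W$ exchange the neglected terms are also suppressed by $1/N_c^2$, and we assign 10% to the amplitude ratio. In the other channels we assign 20%, roughly the size of $z^2$. These are estimates and not bounds.

Three comparisons with experiment can be made.

The measured branching ratios of $\bar B_s\to D_s^+D^{*-}$ and $D_s^+D^-$ are $(3.9\pm0.8)\cdot10^{-4}$ and $(2.8\pm0.5)\cdot10^{-4}$ [17,18]. Their ratio is $1.4\pm0.4$, where we find $1.0$.

For $B^0\to D^{*-}D_s^{(*)+}$, LHCb finds a longitudinal fraction of 0.578. The ratio of rates, including the branching fraction 0.935 of $D_s^*\to D_s\gamma$, is 2.045 [17]. This corresponds to $R=1.26\pm0.06$. Eq. (3.1) gives $1.5$, a difference of 8% in the amplitude.

The least favourable case is $B_s\to D_s^{(*)}D_s^{(*)}$, which has both $W$ exchange and a large $z$. The branching ratios are 0.43% for $D_sD_s$ and 1.27% for $D_s^*D_s^*$ [19]. We borrow the longitudinal fraction from the $B^0$. The first two rows of table 3.1 then give 0.9% for the sum of the two $D_s^*D_s$ channels, against a measured $(1.35\pm0.19)\%$. This is a difference of 22% in the amplitude. In these channels the second order terms are evidently as large as $z^2$ itself.

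## 4. Interfering decay chains.

Eq. (2.3) relates phases as well as magnitudes. The phases become observable when the $b\to u$ amplitude interferes with a $b\to c$ amplitude. The latter is known to produce, at leading order, only $c$ quarks of negative helicity. This is true of its colour allowed part [4] and of its colour suppressed and exchange parts [7].

First consider $f=D_s^{(*)-}K^+$, which both $B_s$ and $\bar B_s$ can reach. The time dependent asymmetries are fixed by $\lambda_f=(q/p)\,A(\bar B_s\to f)/A(B_s\to f)$. In the numerator the $\bar c$ has positive helicity by (2.14). In the denominator it has positive helicity because the decay is the $CP$ conjugate of a $b\to c$ decay. By (2.4), both amplitudes keep their sign when $P$ is replaced by $V$. Therefore
$$
\lambda_{D_s^{*-}K^+}=\rho\,\lambda_{D_s^-K^+},\qquad
\rho={f_V\over f_P}\,\kappa\left|{A_{b\to c}(P)\over A_{b\to c}(V)}\right| .\tag{4.1}
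$$
The form factors of ref. [6] give $0.99\pm0.10$ for the ratio of the $b\to c$ amplitudes, so $\rho\simeq1.1$. Relation (4.1) is familiar in naive factorization [10]. We now see that the first order corrections to the $b\to u$ amplitude cancel in it.

Next consider $\bar B_s\to D^{(*)}\phi$ and $B^-\to D^{(*)}K^-$, where the neutral charmed meson decays to a state common to $D^0$ and $\overline{D^0}$. Let $re^{i\delta}$ be the ratio of the $b\to u$ and $b\to c$ amplitudes without the weak phase.

We use (2.4) for both mesons and antimesons. Charge conjugation does not act on spins, so $D^{*0}\to D^0\pi^0$ and its conjugate then have equal amplitudes. This is the usual convention for $\delta$, and the decay to $D\gamma$ adds a further $180^\circ$ [20].

The $\bar c$ has its spin up and the $c$ has its spin down. Eq. (2.4) now gives opposite signs for the two amplitudes, and
$$
r_Ve^{i\delta_V}=-\rho\;r_Pe^{i\delta_P} .\tag{4.2}
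$$
Here $\rho\simeq1.1$ if the two $b\to c$ amplitudes are taken equal in magnitude. That equality is known only at leading order for the colour suppressed part, which adds to the error.

Relation (4.2) is a demanding test, because the $b\to u$ amplitude in these chains has no colour allowed part. For $B^-\to DK^-$ the measured phase is $\delta_P=(127.6^{+4.0}_{-4.2})^\circ$, far from the real value that naive factorization requires. For $D^*K^-$ it is $\delta_V=(310^{+12}_{-23})^\circ$. The magnitudes are $r_P=0.0984\pm0.0027$ and $r_V=0.099^{+0.016}_{-0.019}$ [21]. These four numbers are treated as independent in the determination of $\gamma$, and they satisfy (4.2) within errors.

Table 4.1 collects this comparison and the corresponding predictions for the $B_s$.

## References

[1] J. Bijnens, F. Hoogeveen, Two–Body Decays of $B_s$ Mesons, CERN-TH.6449/92.

[2] M. Bauer, B. Stech, M. Wirbel, Z. Phys. C34 (1987) 103.

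[3] M. Beneke, G. Buchalla, M. Neubert, C. Sachrajda, Phys. Rev. Lett. 83 (1999) 1914; Nucl. Phys. B591 (2000) 313.

[4] C. Bauer, D. Pirjol, I. Stewart, Phys. Rev. Lett. 87 (2001) 201806.

[5] T. Huber, S. Kränkl, X.-Q. Li, JHEP 09 (2016) 112.

[6] M. Bordone, N. Gubernari, T. Huber, M. Jung, D. van Dyk, arXiv:2007.10338.

[7] S. Mantry, D. Pirjol, I. Stewart, Phys. Rev. D68 (2003) 114009.

[8] Chiral symmetry and many-body nonleptonic decays of heavy hadrons, hep-ph/9305211, and references therein. For the static limit of $b\to c\bar cs$ see B. Grinstein, W. Kilian, T. Mannel, M. Wise, Nucl. Phys. B363 (1991) 19.

[9] Z. Luo, J. Rosner, Phys. Rev. D64 (2001) 094001.

[10] R. Fleischer, Nucl. Phys. B671 (2003) 459.

[11] M. Jung, S. Schacht, arXiv:1410.8396; B. Bhattacharya, R. Boumris, D. London, arXiv:2610.20611.

[12] M. Beneke, T. Feldmann, Nucl. Phys. B685 (2004) 249.

[13] A. Grozin, M. Neubert, Phys. Rev. D55 (1997) 272.

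[14] J. Charles et al., Phys. Rev. D60 (1999) 014001.

[15] M. Beneke, M. Neubert, Nucl. Phys. B675 (2003) 333.

[16] V. Lubicz, A. Melis, S. Simula, Phys. Rev. D96 (2017) 034524.

[17] R. Aaij et al. [LHCb collab.], JHEP 06 (2021) 177.

[18] Particle Data Group, Prog. Theor. Exp. Phys. 2022, 083C01.

[19] R. Aaij et al. [LHCb collab.], Phys. Rev. D93 (2016) 092008.

[20] A. Bondar, T. Gershon, Phys. Rev. D70 (2004) 091503.

[21] R. Aaij et al. [LHCb collab.], JHEP 12 (2021) 141.

**Table 2.1 :** Quantum numbers of the building blocks.

| | $d$ | $n$ | $\chi$ | $\sigma$ | $t_\pm$ |
|---|---|---|---|---|---|
| quark field | 3/2 | 1 | $+1$ | 0 | 0 |
| quark field | 3/2 | 1 | $-1$ | $\pm1$ | 0, 2 |
| $G^{\mu\nu}$ | 2 | 0 | 0 | $0,\pm2$ | 0, 2, 4 |
| $D^\mu$ | 1 | 0 | 0 | $\pm1$ | 0, 2 |
| light quark mass | 1 | 0 | $\pm2$ | 0 | 0, 2 |

**Table 3.1 :** The ratio $R$ for $\bar B_s$ decays, with the estimated error on $\sqrt R$. The last column is the value in ref. [1] for pseudoscalar $M$.

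| $M$ | $P$ | $\kappa$ | $R$ | error | ref. [1] |
|---|---|---|---|---|---|
| $D_s^+$ | $D_s^-$ | 0.83 | 0.97 | 20% | 1.1 |
| $D_s^{*+}$ | $D_s^-$ | 1.23 | 1.49 | 20% | |
| $D_s^+$ | $D^-$ | 0.85 | 1.01 | 10% | 1.2 |
| $D_s^{*+}$ | $D^-$ | 1.20 | 1.40 | 10% | |
| $K^+,\ K^{*+}$ | $D_s^-$ | 1 | 1.15 | 20% | 1.5 |
| $K^+,\ K^{*+}$ | $D^-$ | 1 | 1.14 | 10% | 1.5 |
| $\phi,\ \eta,\ \eta',\ K^0,\ K^{*0}$ | $\overline{D^0}$ | 1 | 1.13–1.14 | 20% | 1.4–1.5 |

**Table 4.1 :** The interference parameter of the vector channel relative to the pseudoscalar one. The estimated theoretical errors are 20–30% in magnitude and $10^\circ$–$15^\circ$ in phase. Correlations between the measurements are neglected.

| chain | magnitude | phase | measured magnitude | measured phase |
|---|---|---|---|---|
| $B_s\to D_s^{(*)\mp}K^\pm$ | 1.1 | $0^\circ$ | | |
| $\bar B_s\to D^{(*)}\phi$, helicity zero | 1.1 | $180^\circ$ | | |
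| $B^-\to D^{(*)}K^-$ | 1.1 | $180^\circ$ | $1.0\pm0.2$ | $(182^{+13}_{-23})^\circ$ |
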